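# Uniform multigrid convergence of the parallel full approximation scheme in space and time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolten, Moser and Speck showed that two-level PFASST for linear problems is a multigrid iteration, and left open whether it converges like one. We prove that it does for parabolic problems. The V-cycle contracts at a rate independent of the number of time steps, the mesh size and the number of levels, provided $\Delta t\gtrsim H^2$ for the coarsest mesh width $H$. Smaller time steps are covered by $O(H^2/\Delta t)$ additional smoothing steps, and this order is optimal. One implicit Euler sweep per level suffices for up to five Radau nodes. For any number of nodes, sufficiently many sweeps give uniform convergence if and only if serial SDC converges uniformly on the negative real axis. We also determine the limiting two-level convergence factor and extend the two-level result to semilinear problems.

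## 1. Introduction

Time-parallel integrators provide concurrency beyond the limits of spatial parallelization. They pay off only if their iteration count stays moderate as more time steps are treated at once. For Parareal [14], bounds that are uniform in the number $L$ of steps are known for linear [9, 18] and semilinear [13] parabolic problems. Gander, Ohlberger and Rave [8] obtained such a bound for spectral coarsening in space with exact time integration.

The parallel full approximation scheme in space and time (PFASST) of Emmett and Minion [6] replaces the propagators of Parareal by sweeps of spectral deferred corrections (SDC). Bolten, Moser and Speck [2, Theorem 1] proved that its linear two-level version has the multigrid iteration matrix
$$
T=(I-\hat P^{-1}\mathbf M)\,(I-T_C^F\tilde P^{-1}T_F^C\,\mathbf M). \tag{1}
$$
They block-diagonalized $T$ for periodic problems and stressed that (1) does not imply multigrid convergence. Rigorous convergence, multiple levels and non-linear problems were left open.

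The closest subsequent work is [3]. It bounds the spectral radius of $T$ in the non-stiff and stiff limits, studies growing $L$, and proves an approximation property under certain assumptions. It also finds that the classical smoothing property fails unless the smoother is modified. Gander, Lunet, Ruprecht and Speck [7] derived error bounds for the scalar Dahlquist equation from generating functions. Kremling and Speck [12] analyzed multi-level SDC on one step, under a restriction of the form $\Delta t\lesssim h^2$ for the heat equation. We are not aware of a contraction result for PFASST that is uniform in both $L$ and the mesh size. Note that $T$ is block lower triangular and Toeplitz in time. Its spectral radius therefore does not depend on $L$, and it says nothing about the transient growth caused by many steps.

The goal of this work is a uniform convergence theory for (1) and its multi-level extension. We use the classical split into a smoothing and an approximation property [10], with smoothness measured in space only. Using the block solvers without modification becomes possible through a norm built from the numerical radius of the stiff limit of SDC.

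Section 2 sets up the iteration. Section 3 proves the main result, Theorem 1, and its semilinear extension. In Section 4 we block-diagonalize (1) up to a small error, without assuming periodicity, and obtain the exact limiting convergence factor. Section 5 gives a matching lower bound and counterexamples to weaker hypotheses. Section 6 lists what remains open.

## 2. The Parallel Full Approximation Scheme in Space and Time

### 2.1. Preliminaries and Notation

We consider $u'=-Au$, where $A$ is self-adjoint and positive semi-definite on a finite-dimensional Hilbert space, and put $Z=\Delta t\,A$. Each of the $L$ steps carries the right Gauß–Radau nodes $0<\tau_1<\dots<\tau_M=1$. The quadrature matrix $Q$ has the entries $\int_0^{\tau_m}\ell_i$, where the $\ell_i$ are the Lagrange polynomials.

Let $N=\mathbf 1e_M^T$, and let $E\in\mathbb R^{L\times L}$ have ones on the first subdiagonal and zeros elsewhere. We suppress Kronecker products. The composite collocation matrix is
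$$
\mathbf M(Z)=B+QZ,\qquad B=I-EN .
$$
For a space-time vector $x=(x_{l,m})$ we write $\|x\|^2=\sum\|x_{l,m}\|^2$ and $\|x\|_Z^2=\sum(Zx_{l,m},x_{l,m})$. The constants $C,c>0$ never depend on $L$, $\Delta t$, the size or spectrum of $Z$, or the number of levels.

For a scalar $z\ge0$ let
$$
\sigma=\frac z{1+z},\qquad \phi=(I+zQ)^{-1}\mathbf 1,\qquad R(z)=\phi_M .
$$
The eigenvalues of $Q$ have positive real parts, and $R$ is the A-stable $(M-1,M)$ Padé approximation of $e^{-z}$ [11, Chapter IV]. Hence $|R(z)|<1$ for $z>0$, $R'(0)=-1$ and $R(\infty)=0$. This gives
$$
\|(I+zQ)^{-1}\|\le \frac C{1+z},\qquad |R(z)|\le1-c\sigma . \tag{2}
$$

**Lemma 1.** *For $z\ge0$ and $0<\vartheta\le1$,*
$$
(z+1-\vartheta)\,\|(I-\vartheta EN+zQ)^{-1}\|\le C,\qquad \|\mathbf M(z)^{-1}B\|\le \frac{C}{1+z}.
$$

*Proof.* We have
$$
(I-\vartheta EN+zQ)^{-1}=(I+zQ)^{-1}+\vartheta E(I-\vartheta RE)^{-1}\phi\, e_M^T(I+zQ)^{-1}.
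$$
By (2), $1-\vartheta|R|\ge c(1-\vartheta+\sigma)$. Since $(1+z)(1-\vartheta+\sigma)\ge z+1-\vartheta$, the first bound follows. Taking $\vartheta=1$ gives $\|\mathbf M^{-1}B\|\le C/z$, and also $\|\mathbf M^{-1}B\|=\|I-z\mathbf M^{-1}Q\|\le C$. ∎

### 2.2. Spectral Deferred Corrections

Let $Q_\Delta$ be lower triangular with positive diagonal. Define
$$
\hat P=I+zQ_\Delta,\qquad \tilde P=B+zQ_\Delta,\qquad K=I-Q_\Delta^{-1}Q,\qquad G(z)=(I-\hat P^{-1})K .
$$
Here $G$ is the iteration matrix of serial SDC, and $K=G(\infty)$ is its stiff limit, studied for example in [16, 19]. We call SDC **uniformly convergent** if $\rho(G(z))<1$ for all $0\le z\le\infty$. Such sweeps exist for every $M$, for instance $Q_\Delta=aI$ with $a$ large.

On one step, $n$ sweeps with a fixed initial value $y$ map $x\in\mathbb C^M$ to
$$
x'=G^nx+(I-G^n)\phi\,y. \tag{3}
$$
PFASST uses (3) in two ways. In both, the error has the initial value $y_1=0$ on the first step.

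- The parallel **Jacobi step** $S(z)$ takes $n=n_F$ and $y_l=x_{l-1,M}$.
- The serial **Gauß–Seidel step** $\tilde S(z)$ takes $n=n_C$ and $y_l=x'_{l-1,M}$.

For $n_F=n_C=1$ these are $S=I-\hat P^{-1}\mathbf M$ and $\tilde S=I-\tilde P^{-1}\mathbf M$.

The **implicit Euler sweep** has $(Q_\Delta)_{mi}=\delta_i=\tau_i-\tau_{i-1}$ for $i\le m$, where $\tau_0=0$. This matrix satisfies (2), with $R_\Delta=\prod_m(1+z\delta_m)^{-1}$ in place of $R$. So Lemma 1 also holds for it.

### 2.3. Assembling the V-cycle

The levels $j=0,\dots,J$ run from coarse to fine. Level $j$ has a space $X_j$, an operator $Z_j$ and the matrix $\mathbf M_j=\mathbf M(Z_j)$. Interpolation $p_j:X_{j-1}\to X_j$ and restriction $r_j:X_j\to X_{j-1}$ act in space. With $\nu_j\ge0$ pre-smoothing and $\nu_j'\ge1$ post-smoothing steps, the iteration matrices are
$$
T_0=\tilde S(Z_0),\qquad
T_j=S(Z_j)^{\nu_j'}\Big(I-p_j(I-T_{j-1})\mathbf M_{j-1}^{-1}r_j\mathbf M_j\Big)S(Z_j)^{\nu_j}. \tag{4}
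$$
For $J=1$, $\nu_1=0$ and $\nu_1'=n_F=n_C=1$, this is (1).

We assume that there are maps $\Pi_j$ with $Z_{j-1}\Pi_j=r_jZ_j$, and we use the following conditions.

**(H1)** $\ \|x-p_j\Pi_jx\|+\|r_jx-\Pi_jx\|\le\varepsilon_j\|x\|_Z$ for all $x\in X_j$.

**(H2)** $\ r_j=p_j^*$, $\ \|p_j\|\le1$ and $\ r_jZ_jp_j\le Z_{j-1}$.

If $Z_{j-1}$ and $Z_j$ are definite, (H1) merely defines $\varepsilon_j$. The last inequality in (H2) is the usual one for non-inherited forms [5].

**Remark 1.** (i) Take nested finite element spaces for a symmetric coercive elliptic operator in any dimension, with the $L^2$ inner product. Then $p_j$ is the inclusion, $r_j$ the $L^2$ projection and $\Pi_j$ the Ritz projection, so (H2) holds. With $H^{1+\alpha}$ elliptic regularity, the Aubin–Nitsche argument gives (H1) with $\varepsilon_j=Ch_{j-1}^\alpha/\sqrt{\Delta t}$. In the abstract, the scaling in $H$ refers to full regularity, $\alpha=1$.

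(ii) Take the periodic heat equation $u_t=a u_{xx}$ as in [2]. Here $h_j=2^{-j}H$, $\mu_j=a\Delta t/h_j^2$ and $Z_j=\mu_j[-1,2,-1]$, and the inner products are weighted by $h_j$. Let $r_j$ be full weighting and $p_j$ polynomial interpolation of any fixed degree $\ge1$. The identity
$$
\tfrac14[1,2,1]*[-1,2,-1]=\tfrac14[-1,0,2,0,-1]
$$
shows that $\Pi_j$ is injection. The entries of $x-p_j\Pi_jx$ and $r_jx-\Pi_jx$ are fixed finite combinations of first differences of $x$. So (H1) holds with $\varepsilon_j=C\mu_j^{-1/2}$. For linear interpolation, (H2) holds as well.

## 3. A multigrid convergence theory

Given positive definite $M\times M$ matrices $W_0,W_1$, put
$$
\|x\|_0^2=\sum_l(W_0x_l,x_l),\qquad \|x\|_1^2=\sum_l(W_1Zx_l,x_l),\qquad \|x\|_*^2=\|x\|_0^2+\|x\|_1^2 .
$$
Thus $\|x\|_*^2$ is uniformly equivalent to $\|x\|^2+\|x\|_Z^2$.

**Definition 1.** The sweeps are **admissible with factor** $\kappa<1$ if there are $W_0,W_1$ such that, for all scalars $Z=z\ge0$ and all $L$,
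$$
\|Sx\|_*^2\le\|x\|_0^2+\kappa^2\|x\|_1^2,\qquad \|\tilde Sx\|_*\le\kappa\|x\|_* . \tag{5}
$$

By the spectral theorem, (5) then holds for every self-adjoint $Z\ge0$.

### 3.1. Estimates for the block solvers

We begin with a single implicit Euler sweep. Let $D=\operatorname{diag}(\delta_m)$ and $\hat K=D^{1/2}KD^{-1/2}$, and let $w(\hat K)=\max_{|v|=1}|v^*\hat Kv|$ be the numerical radius. Since $Q\mathbf 1=Q_\Delta\mathbf 1$, we have $K\mathbf 1=0$. Summation by parts therefore gives
$$
|(Kx)_m|^2\le\gamma^2\sum_{i=2}^M|x_i-x_{i-1}|^2,\qquad \gamma^2=\max_m\sum_{i=2}^M\Big(\sum_{k\ge i}K_{mk}\Big)^2. \tag{6}
$$

We use the following theorem of Ando [1]. *If $w(X)\le1$, there is a Hermitian $Y$ such that $\begin{pmatrix}I+Y&X^*\\X&I-Y\end{pmatrix}$ is positive semi-definite.*

**Lemma 2.** *Let $w(\hat K)<\kappa<1$ and $\gamma\le\kappa$. Then implicit Euler sweeps with $n_F=n_C=1$ are admissible with factor $\kappa$. Moreover, $\|S\tilde S\|_*\le\max(\gamma,\kappa^2)$.*

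*Proof.* Choose $0<t<1$ with $w(\hat K)\le t\kappa$, and apply Ando's theorem to $\hat K/(t\kappa)$. The matrix $W_1=D^{1/2}(I+tY)D^{1/2}$ is positive definite. Testing with $(\kappa D^{1/2}x,-D^{1/2}x')$, multiplying by $t$ and using $t\le1$ gives
$$
2\operatorname{Re}(DKx,x')\le\kappa^2(W_1x,x)+((2D-W_1)x',x'). \tag{7}
$$
Define $W_0$ by
$$
(W_0x,x)=|x_M|^2+\sum_{m=2}^M|x_m-x_{m-1}|^2 .
$$

One sweep reads
$$
x'_m-x'_{m-1}+z\delta_mx'_m=z\delta_m(Kx)_m,\qquad x'_0=y. \tag{8}
$$
Multiply by $2\overline{x'_m}$, take real parts and sum over $m$. This yields
$$
|x'_M|^2+\sum_{m=1}^M|x'_m-x'_{m-1}|^2+2z(Dx',x')=|y|^2+2z\operatorname{Re}(DKx,x').
$$
We insert (7) and sum over the steps:
$$
\|x'\|_*^2\le\sum_{l=1}^L|y_l|^2+\kappa^2\|x\|_1^2. \tag{9}
$$
For the Jacobi step, $\sum|y_l|^2\le\|x\|_0^2$. This proves the first inequality in (5).

Now let $x'=\tilde Sx$ and $\omega^2=\sum_l|x'_{l,M}|^2$. By (8), $x'_m$ is a convex combination of $x'_{m-1}$ and $(Kx)_m$. Hence
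$$
|x'_{l,M}|\le R_\Delta|x'_{l-1,M}|+(1-R_\Delta)\max_m|(Kx_l)_m| .
$$
Taking the $\ell^2$ norm in $l$ and using (6), we get $\omega\le R_\Delta\omega+(1-R_\Delta)\gamma\|x\|_0$. Thus $\omega\le\gamma\|x\|_0$ if $z>0$. If $z=0$, then $\omega=0$. Since $\sum|y_l|^2\le\omega^2$, (9) gives the second inequality in (5).

Finally, $\omega\le\|x'\|_0$ and (9) imply $\|x'\|_1\le\kappa\|x\|_1$. Applying (9) to a subsequent Jacobi step, we obtain
$$
\|Sx'\|_*^2\le\omega^2+\kappa^2\|x'\|_1^2\le\gamma^2\|x\|_0^2+\kappa^4\|x\|_1^2 .\qquad∎
$$

The hypotheses of Lemma 2 concern a single $M\times M$ matrix. For $M=1$ we have $K=0$, and any $\kappa\in(0,1)$ works. The next cases are a finite computation.

**Lemma 3.** *The hypotheses of Lemma 2 hold with the following values. The last row is rounded.*

| $M$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $\kappa$ | 0.6 | 0.7 | 0.785 | 0.855 |
| upper bound for $\gamma$ | 0.5 | 0.573 | 0.596 | 0.607 |
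| $\rho(K)$ | 0.25 | 0.4344 | 0.6184 | 0.7365 |

*Proof.* The entries of $I-K$ are $\delta_m^{-1}\int_{\tau_{m-1}}^{\tau_m}\ell_i$. For $M=2$ this gives $\delta=(\frac13,\frac23)$ and $K=\frac14\begin{pmatrix}-1&1\\-2&2\end{pmatrix}$. The remaining data were computed with six decimals and are displayed rounded. For $M=3,4,5$, the vectors $\delta$ are
$$
(.1551,.4899,.3551),\quad(.0886,.3209,.3782,.2123),\quad(.0571,.2197,.3067,.2766,.1398),
$$
and the matrices $\hat K$ are
$$
\begin{pmatrix}-.2694&.2378&-.1013\\-.7170&.2700&.1566\\.0768&-.5285&.5700\end{pmatrix},\qquad
\begin{pmatrix}-.2756&.2391&-.1410&.0722\\-.7200&.2296&.2114&-.0994\\.0967&-.5719&.3736&.1420\\-.0276&.0687&-.4934&.5918\end{pmatrix},
$$
$$
\begin{pmatrix}-.2783&.2387&-.1411&.1025&-.0564\\-.7211&.2129&.2123&-.1384&.0741\\.1036&-.5884&.3349&.1895&-.0912\\-.0384&.0911&-.5431&.4118&.1355\\.0132&-.0277&.0675&-.4798&.6014\end{pmatrix}.
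$$
The maximum in (6) is attained in the last row. This gives $\gamma^2=0.25,\ 0.3275,\ 0.3550,\ 0.3679$ for $M=2,\dots,5$.

The inequality $w(\hat K)<\kappa$ means that
$$
H_\theta=2\kappa I-e^{i\theta}\hat K-e^{-i\theta}\hat K^T
$$
is positive definite for all $\theta$. In each case, $H_\pi$ is strictly diagonally dominant with positive diagonal. By continuity, it suffices to show $\det H_\theta>0$. This determinant is a polynomial in $\xi=\cos\theta$. With coefficients correct to $10^{-3}$, it is
$$
\begin{aligned}
M=2:&\quad 0.659-0.6\,\xi,\\
M=3:&\quad 0.766-1.709\,\xi+1.057\,\xi^2,\\
M=4:&\quad 1.487-4.639\,\xi+4.209\,\xi^2-0.729\,\xi^3,\\
M=5:&\quad 3.550-12.261\,\xi+13.756\,\xi^2-5.570\,\xi^3+1.194\,\xi^4 .
\end{aligned}
$$
The first polynomial is at least $0.059$ on $[-1,1]$. The other three are convex on $[-1,1]$. At $\xi=0.81$, $0.667$ and $0.66$, respectively, their values exceed $0.048$ and their slopes are below $0.01$ in modulus. So they exceed $0.028$ on $[-1,1]$, whereas rounding changes them by at most $0.005$.

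The values of $\rho(K)$ follow from the characteristic polynomials. For $M=3,4,5$ these are
$$
\begin{gathered}
\lambda(\lambda^2-0.5707\lambda+0.1887),\qquad \lambda(\lambda-0.1518)(\lambda^2-0.7676\lambda+0.3825),\\
\lambda(\lambda^2-0.3419\lambda+0.0805)(\lambda^2-0.9407\lambda+0.5424).\qquad∎
\end{gathered}
$$

For arbitrary $M$ and $Q_\Delta$, admissibility can be obtained by repeating the sweep.

**Lemma 4.** *Let SDC be uniformly convergent and let $0<\kappa<1$. There is $n_0$ such that the sweeps are admissible with factor $\kappa$ whenever $n_F,n_C\ge n_0$.*

*Proof.* Put $W_1=\theta I$ and $(W_0x,x)=|x_M|^2+\theta|x-x_M\mathbf 1|^2$. On one step, write $|x|_z^2=((W_0+zW_1)x,x)$. By (2), $|\phi-R\mathbf 1|\le C\sigma$ and $z|\phi|^2\le C\sigma$. Hence
$$
|\phi|_z^2\le1-c\sigma+C\theta\sigma\le1
$$
once $\theta>0$ is fixed sufficiently small.

The matrix $G$ is continuous on the compact set $[0,\infty]$ and has spectral radius below one there. So $G^n\to0$ uniformly. Also $\|G\|\le C\sigma$. Given $0<\eta\le1$, we therefore have $\|G^n\|\le\eta\sigma$ for all large $n$.

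Write (3) as $x'=\phi y+g$ with $g=G^n(x-\phi y)$. Then $|g|_z\le C\eta\min(z,\sqrt z)(|x|+|y|)$, and so
$$
|x'|_z^2\le|y|^2+C\eta z\,(|x|^2+|y|^2). \tag{10}
$$
Summing over the steps gives $\|Sx\|_*^2\le\|x\|_0^2+C\eta\|x\|_1^2$.

For the Gauß–Seidel step and small $\eta$, (2) and (3) give
$$
|x'_{l,M}|\le(1-c\sigma)|x'_{l-1,M}|+\eta\sigma|x_l| .
$$
As in Lemma 2, it follows that $\sum|y_l|^2\le C\eta^2\|x\|^2$. Now (10) yields $\|\tilde Sx\|_*^2\le C\eta\|x\|_*^2$. Choose $\eta$ with $C\eta\le\kappa^2$. ∎

### 3.2. Smoothing and approximation property

**Lemma 5.** *For admissible sweeps, $\|S\|_*\le1$ and*
$$
\|S^\nu x\|_Z\le C(1+\nu)^{-1/2}\|x\|_*\qquad(\nu\ge0).
$$

*Proof.* It suffices to treat scalar $Z=z$. Then $\|x\|_1^2$ is uniformly equivalent to $\sigma\|x\|_*^2$, so (5) gives
$$
\|S(z)x\|_*^2\le(1-c\sigma)\|x\|_*^2. \tag{11}
$$
Hence $\|S^\nu x\|_Z^2\le C\sigma(1-c\sigma)^\nu\|x\|_*^2\le C(1+\nu)^{-1}\|x\|_*^2$. ∎

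The exact space-time coarse-grid solve is close to the purely spatial map $\Pi_j$.

**Lemma 6.** *Under* (H1),
$$
\|\mathbf M_{j-1}^{-1}r_j\mathbf M_jx-\Pi_jx\|_*\le C\varepsilon_j\|x\|_Z .
$$

*Proof.* From $r_jZ_j=Z_{j-1}\Pi_j$ we get $r_j\mathbf M_j=\mathbf M_{j-1}\Pi_j+B(r_j-\Pi_j)$. So the vector to be estimated is $\mathbf M_{j-1}^{-1}B(r_j-\Pi_j)x$. Lemma 1, applied to each eigenvalue of $Z_{j-1}$, shows that $\|\mathbf M_{j-1}^{-1}Bg\|_*\le C\|g\|$. Now use (H1). ∎

### 3.3. Convergence of the V-cycle

**Theorem 1.** *Assume* (H1) *and* (H2), *and let the sweeps be admissible with factor $\kappa$. Then, for all $L$, $J$ and $\Delta t$,*
$$
\|T_J\|_*\le(1+\kappa)\exp\Big(C\sum_{j=1}^J\frac{\varepsilon_j}{\sqrt{1+\nu_j}}\Big)-1 .
$$
*The constant $C$ depends only on $M$, $\kappa$, $W_0$ and $W_1$.*

*Proof.* Fix a level $j$ and omit its index where possible. Let $x\in X_j$, $w\in X_{j-1}$ and $v=\Pi x-w$. By (H2) and $rZ_j=Z_{j-1}\Pi$,
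$$
\begin{aligned}
\|x-pv\|_Z^2&\le\|x\|_Z^2-2\operatorname{Re}(Z_{j-1}\Pi x,v)+\|v\|_Z^2\\
&=\|x\|_Z^2-\|\Pi x\|_Z^2+\|w\|_Z^2 .
\end{aligned}\tag{12}
$$
The choice $w=0$ shows $\|\Pi x\|_Z\le\|x\|_Z$. The matrices $W_i^{1/2}$ commute with spatial operators. Therefore (12) also holds for space-time vectors in $\|\cdot\|_1$. For the same reason, $\|p\|_0\le1$, $\|r\|_0\le1$ and $\|p\|_*\le1$.

Put $q_j=\max(\kappa,\|T_j\|_*)$, so that $q_0=\kappa$. Write $q=q_{j-1}$ and $\eta=\varepsilon_j/\sqrt{1+\nu_j}$. Let $\|e\|_*=1$ and $x=S^{\nu_j}e$. By Lemma 5,
$$
\|x\|_*\le1,\qquad \varepsilon_j\|x\|_Z\le C\eta .
$$
By Lemma 6, the error after the coarse-grid correction is $y+d$, where
$$
y=x-p\Pi x+pw,\qquad w=T_{j-1}\Pi x,\qquad \|d\|_*\le C(1+q)\eta .
$$
From (H1) and (12) we obtain
$$
\|y\|_0\le\|w\|_0+C\eta,\qquad \|y\|_1^2\le\|w\|_1^2+\|x\|_1^2-\|\Pi x\|_1^2,\qquad \|\Pi x\|_0\le\|x\|_0+C\eta .
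$$
Now apply (5), the triangle inequality in $\mathbb R^2$, and $\|w\|_*\le q\|\Pi x\|_*$:
$$
\begin{aligned}
\|Sy\|_*&\le\Big(\|w\|_*^2+\kappa^2\big(\|x\|_1^2-\|\Pi x\|_1^2\big)\Big)^{1/2}+C\eta\\
&\le q\big(\|\Pi x\|_0^2+\|x\|_1^2\big)^{1/2}+C\eta\\
&\le q+C(1+q)\eta .
\end{aligned}
$$
Since $\|S\|_*\le1$, neither $d$ nor further post-smoothing changes the form of this bound. Thus $1+q_j\le(1+C\eta)(1+q_{j-1})$, and the claim follows by induction. ∎

**Corollary 1.** *Assume* (H1) *and* (H2) *with $\varepsilon_j\le\varepsilon\beta^{j-1}$ and $0<\beta<1$. Suppose that one of the following holds.*

*(a) The sweep is implicit Euler, $M\le5$ and $n_F=n_C=1$, and $\kappa$ is as in Lemma 3.*

*(b) $M$ and $\kappa\in(0,1)$ are arbitrary, SDC is uniformly convergent, and $n_F,n_C\ge n_0$.*

*Then for every $q\in(\kappa,1)$ there is $C_0$, independent of $\varepsilon$, such that*
$$
\nu_j\ge\lfloor C_0\varepsilon^2\beta^{j-1}\rfloor\ \ \text{for all } j\quad\Longrightarrow\quad \|T_J\|_*\le q\ \ \text{for all } L \text{ and } J.
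$$
*In particular, no pre-smoothing is needed if $C_0\varepsilon^2<1$. If SDC is not uniformly convergent, then no choice of $n_F,n_C$ gives such a bound with $q<1$.*

*Proof.* The sum in Theorem 1 is at most $C_0^{-1/2}\sum_j\beta^{(j-1)/2}$. Lemmas 2 to 4 provide admissibility.

For the last statement, take $X_0=X_1=\mathbb C$, $Z_0=Z_1=z$ and $p=r=\Pi=1$, so that $\varepsilon=0$. For $L=1$, $\nu_1=0$ and $\nu_1'=1$ we have $T_1=G(z)^{n_F+n_C}$. A uniform bound forces $\rho(G(z))^{n_F+n_C}\le q$ for all finite $z$, and by continuity also for $z=\infty$. ∎

For the examples of Remark 1 with full regularity, $\varepsilon^2$ is proportional to $H^2/\Delta t$. With the smallest choice of the $\nu_j$ and with $\nu_j'=1$, a cycle contains $J+O(H^2/\Delta t)$ Jacobi steps and one serial step.

**Remark 2.** Spectral coarsening needs no pre-smoothing for any $\Delta t$. Let $X_{j-1}$ be spanned by eigenvectors of $Z_j$, let $Z_{j-1}$ be the restriction of $Z_j$ to it, and let $r_j=\Pi_j$ be the orthogonal projection. Then the modes decouple. On $X_0$, the matrix $T_J$ is a product of $\tilde S$ and powers of $S$. On every other mode it is a positive power of $S$. By (5) and (11),
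$$
\|T_J\|_*\le\max\big(\kappa,\ 1-c\min(1,z_*)\big),
$$
where $z_*$ is the smallest eigenvalue of $Z_J$ on $X_0^\perp$. This is the counterpart for PFASST of [8, Theorem 1].

### 3.4. Non-linear functions

Consider $u'=-Au+f(u)$ on $[0,t_{\rm end}]$ and two levels, with $Z_j=\Delta tA_j$. Assume that
$$
\|(I+A_j)^{-1/2}(f_j(x)-f_j(y))\|\le\Lambda\|x-y\|,\qquad j=0,1.
$$
For finite elements with Dirichlet conditions, this covers $f(u)=\nabla\cdot F(u)+g(u)$ with globally Lipschitz $F$ and $g$.

The collocation problem is $\mathcal M(U):=\mathbf M_1U-\Delta t\,Qf_1(U)=\mathbf c$. Let the sweeps treat $f$ with a fixed matrix $Q_f$, implicit or explicit. With $\tilde U=rU$, one PFASST iteration $U\mapsto U'$ is
$$
\begin{aligned}
\tilde P\tilde U'-\Delta t\,Q_ff_0(\tilde U')&=\tilde P\tilde U-\Delta t\,Q_ff_0(\tilde U)+r(\mathbf c-\mathcal M(U)),\\
V&=U+p(\tilde U'-\tilde U),\\
\hat PU'-\Delta t\,Q_ff_1(U')&=\hat PV-\Delta t\,Q_ff_1(V)+\mathbf c-\mathcal M(V).
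\end{aligned}
$$
The proof below uses exponential weights in time, as is customary in waveform relaxation (cf. [15]).

**Theorem 2.** *Assume case (a) of Corollary 1, and* (H1), (H2) *with $\varepsilon_1\le1$. Let $\varepsilon_1$ be so small that the matrix* (1) *satisfies $\|T_1\|_*\le q<1$. Let $q<q'<1$ and $\lambda=\max\{1,\,C\Lambda^2/(q'-q)^2\}$, with $C$ sufficiently large. If $\Delta t\le1/\lambda$, then all the above equations are uniquely solvable. For every initial guess, the iterates converge to the collocation solution $U^*$ with*
$$
\|U^k-U^*\|_*\le e^{\lambda t_{\rm end}}\,(q')^k\,\|U^0-U^*\|_* .
$$

*Proof.* In this proof, all norms carry the weight $\vartheta^l$ on step $l$, where $\vartheta=e^{-\lambda\Delta t}$. For linear operators, this amounts to replacing $E$ by $\vartheta E$.

The replacement does not increase the norm of a polynomial $F(E)$. Indeed, $F(\zeta E)$ is unitarily similar to $F(E)$ for $|\zeta|=1$, and the maximum principle applies. So we retain the bounds $\|T_1\|_*\le q$ and $\|S\|_*\le1$. We also retain $\|\tilde P^{-1}r\mathbf M_1\|_*\le C$, which follows from Lemma 6 because this operator equals $(I-\tilde S)\mathbf M_0^{-1}r\mathbf M_1$.

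Let $P$ be one of $\mathbf M_1$, $\hat P$, $\tilde P$. By Lemma 1, $\|P(z)^{-1}\|\le C/(z+\lambda\Delta t)$. Moreover,
$$
\frac{\sqrt{\Delta t\,(1+z)(\Delta t+z)}}{z+\lambda\Delta t}\le\Big(\frac{\Delta t\,(1+z)}{z+\lambda\Delta t}\Big)^{1/2}\le\lambda^{-1/2}.
$$
Consequently, $\|\Delta tP^{-1}g\|_*\le C\lambda^{-1/2}\|(I+A_j)^{-1/2}g\|$. By (H2) and duality, $r$ does not increase the norm on the right.

Thus each non-linear term, multiplied by the relevant $P^{-1}$, is Lipschitz in $\|\cdot\|_*$ with a constant $\omega=C\Lambda\lambda^{-1/2}$. Our choice of $\lambda$ gives $\omega\le\frac12$, and Banach's fixed point theorem gives unique solvability.

Put $e=U-U^*$, $v=\tilde U-\tilde U'$, $d=e-pv$ and $e'=U'-U^*$. The two sweep equations imply
$$
\|v-\tilde P^{-1}r\mathbf M_1e\|_*\le\omega(\|v\|_*+\|e\|_*),\qquad
\|e'-Sd\|_*\le\omega(\|e'\|_*+2\|d\|_*).
$$
Hence the norms of $v$, $d$ and $e'$ are at most $C\|e\|_*$, and $\|e'-T_1e\|_*\le C\omega\|e\|_*$. It follows that $\|e'\|_*\le q'\|e\|_*$. Removing the weights costs the factor $e^{\lambda t_{\rm end}}$. ∎

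## 4. Block diagonalization without periodicity

We return to linear problems and take $J=1$, $\nu_1=0$, $\nu_1'=1$, $\varepsilon=\varepsilon_1$ and $W_0=W_1=I$. The choices of $M$, $Q_\Delta$, $n_F$ and $n_C$ are arbitrary, and admissibility is not assumed. We require only that $\|\tilde S(z)\|$ is bounded uniformly in $z\ge0$ and $L$. For a single implicit Euler sweep, this follows from Lemma 1.

In place of (H2) we assume, for a fixed constant $b$:

**(H3)** $\ \Pi p=I$, $\ \|x-p\Pi x\|_Z\le\varepsilon\|Z_1x\|$, $\ \|p\|_*\le b$ and $\ \|\Pi\|_*\le b$.

Both examples of Remark 1 satisfy (H3) when $\varepsilon\le1$. For finite elements, (H1) gives
$$
\|x-\Pi x\|_Z^2=(Z_1x,x-\Pi x)\le\varepsilon\|Z_1x\|\,\|x-\Pi x\|_Z
$$
and $\|\Pi\|_*\le1+\varepsilon$. For finite differences, $p$ reproduces linear functions. So $x-p\Pi x$ consists of second differences of $x$, and first differences of $pv$ are combinations of those of $v$. High-order interpolation is therefore included here.

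Define the projection $\Xi=I-p\Pi$ and the numbers
$$
\rho_D=\lim_{k\to\infty}\ \sup_{z\ge0,\;L}\|(S(z)\tilde S(z))^k\|^{1/k},\qquad \rho_*=\max\{\rho(K)^{n_F},\rho_D\}.
$$
The limit exists by submultiplicativity. Both numbers depend only on the scalar Dahlquist equation.

**Theorem 3.** *Under* (H1) *and* (H3), *uniformly in $L$,*
$$
\|T_1-T_*\|_*\le C\varepsilon,\qquad T_*=K^{n_F}\,\Xi+p\,S(Z_0)\tilde S(Z_0)\,\Pi . \tag{13}
$$
*Moreover:*

*(a) For every $q>\rho_*$ there are $C_q$ and $\varepsilon_q>0$ such that $\|T_1^k\|_*\le C_qq^k$ for all $k$ and $L$ whenever $\varepsilon\le\varepsilon_q$.*

*(b) Suppose that such a bound holds, with fixed $q$ and $C_q$, along a sequence of hierarchies with $\varepsilon\to0$ and $\dim X_0<\dim X_1$. Then $q\ge\rho(K)^{n_F}$. If every $z\ge0$ is a limit of eigenvalues of $Z_0$ along the sequence, then $q\ge\rho_*$.*

*Proof.* Write $n=n_F$, $S_j=S(Z_j)$ and $\hat P_j=\hat P(Z_j)$. All $O$-terms refer to $\|\cdot\|_*$. By (3),
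$$
S=G^n+E\sum_{i<n}G^i\hat P^{-1}N,\qquad G=(I-\hat P^{-1})K. \tag{14}
$$
So $S(z)=K^n+S'(z)$ with $\|S'(z)\|\le C/(1+z)$. Hence
$$
\|S'(Z_1)\Xi x\|_*\le C\|\Xi x\|\le C\varepsilon\|x\|_*,
$$
$$
\|\Xi S'(Z_1)x\|_*\le\varepsilon\big(\|S'x\|_Z+\|Z_1S'x\|\big)\le C\varepsilon\|x\|_* .
$$
Thus both $S_1\Xi$ and $\Xi S_1$ equal $K^n\Xi+O(\varepsilon)$.

Next, $Z_0\Pi=rZ_1$ and (H1) give
$$
\Pi\hat P_1^{-1}-\hat P_0^{-1}\Pi=\hat P_0^{-1}(r-\Pi)(I-\hat P_1^{-1})=O(\varepsilon).
$$
By (14), $S$ is a fixed polynomial in $\hat P^{-1}$ and in bounded matrices that act only in time. So $\Pi S_1=S_0\Pi+O(\varepsilon)$. Using $\Xi p=0$ and $\Pi p=I$, we get
$$
S_1p=(\Xi+p\Pi)S_1p=pS_0+O(\varepsilon).
$$
By Lemma 6, the coarse-grid correction equals $\Xi+p\tilde S(Z_0)\Pi+O(\varepsilon)$. Multiplying by $S_1$ proves (13).

Since $\Xi p=0$ and $\Pi\Xi=0$,
$$
T_*^k=K^{nk}\Xi+p\,(S\tilde S)^k(Z_0)\,\Pi .
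$$
For (a), we can therefore choose $k_0$, independently of $L$ and the hierarchy, with $\|T_*^{k_0}\|_*\le\frac12q^{k_0}$. For small $\varepsilon$, (13) gives $\|T_1^{k_0}\|_*\le q^{k_0}$. Since $T_1$ is uniformly bounded, (a) follows.

For (b), fix $k$ and $L$. By (13), $\limsup\|T_*^k\|_*\le C_qq^k$ along the sequence. As $\Xi\ne0$, every eigenvalue of $K^{nk}$ is an eigenvalue of $T_*^k$. So $\rho(K)^{nk}\le C_qq^k$.

Also $\Pi T_*^kp=(S\tilde S)^k(Z_0)$. By continuity, $\|(S\tilde S)^k(z)\|\le b^2C_qq^k$ for every limit $z$ of coarse eigenvalues. Take the supremum over $z$ and $L$, take $k$-th roots, and let $k\to\infty$. ∎

**Corollary 2.** *For single implicit Euler sweeps and $M=4$ or $M=5$, we have $\rho_*=\rho(K)$. These values are approximately $0.6184$ and $0.7365$.*

*Proof.* By Lemma 2, $\rho_D\le\max(\gamma,\kappa^2)$. By Lemma 3, this is less than $0.617$ for $M=4$ and less than $0.732$ for $M=5$. ∎

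The case $M=5$ is the one used for the diffusion experiments in [2]. Under mesh refinement, the best factor for PFASST on arbitrarily many steps is thus exactly the stiff-limit factor of serial SDC on one step.

**Remark 3.** The proof of Theorem 3 uses only the continuity and uniform boundedness of $\tilde S(z)$. It therefore covers coarsening of the quadrature nodes. In that case
$$
\tilde S=I-p_\tau(\tilde B+z\tilde Q_\Delta)^{-1}r_\tau\mathbf M(z),
$$
where $p_\tau$ and $r_\tau$ act on the nodes. For an implicit Euler matrix $\tilde Q_\Delta$, boundedness follows from Lemma 1 and the condition $\tilde Nr_\tau=r_\tau N$ of [2, Theorem 1].

## 5. Sharpness

### 5.1. Diffusion problem with small time steps

The number of additional smoothing steps in Corollary 1 has the right order.

**Theorem 4.** *Consider the hierarchy of Remark 1(ii) with $J\ge1$, arbitrary sweeps and arbitrary $\nu_j,\nu_j'$. There is $\mu_*>0$, depending only on $M$, with the following property. If $\mu_0\le\mu_*$, there is an initial value such that, starting from the guess zero, the error after a total of $s\le L/2$ Jacobi steps satisfies*
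$$
\|e\|_*\ge2^{-1/2}\exp(-8\pi^2\mu_0s)\,\|e^0\|_* .
$$

*Proof.* Let $V_j$ consist of the grid functions on level $j$ with period $H$ and mean zero. The operators $Z_j$, $p_j$ and $r_j$ respect these spaces, and $V_0=\{0\}$.

Take $u_0(x)=\cos(2\pi x/H)\in V_J$. This is an eigenvector of $Z_J$ with the eigenvalue $z=4\mu_J\sin^2(\pi h_J/H)\le4\pi^2\mu_0$. On step $l$, the collocation solution is $R(z)^{l-1}\phi\otimes u_0$.

Run the cycle in correction form. The coarsest level always receives the right-hand side zero and returns zero. The transfer operators act on each time step separately. A Jacobi step changes only those time steps on which the residual is non-zero. By induction, after $s$ Jacobi steps all iterates vanish for $l>s$, and all right-hand sides and residuals vanish for $l>s+1$. Therefore
$$
\frac{\|e\|_*^2}{\|e^0\|_*^2}\ge\frac{\sum_{l=s+1}^LR^{2(l-1)}}{\sum_{l=1}^LR^{2(l-1)}}\ge R^{2s}\Big(1-\frac sL\Big).
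$$
Finally, $R(z)\ge e^{-2z}$ for small $z$. ∎

Reducing the error by a factor $\mathrm{tol}\le\frac12$ thus takes at least $\min\{L/2,\ c\mu_0^{-1}\log(1/\mathrm{tol})\}$ Jacobi steps. Corollary 1 achieves it with $O\big((J+\mu_0^{-1})\log(1/\mathrm{tol})\big)$ steps.

### 5.2. Counterexamples

One might hope that (1) converges uniformly in $L$ for every hierarchy, only more slowly when $\varepsilon$ is large. One might also hope that a single sweep suffices whenever SDC is uniformly convergent, or that advection is covered. All three hopes are false.

**Theorem 5.** *Let $M=2$, and let $T$ be the matrix* (1).

*(a) For implicit Euler sweeps, there is a hierarchy satisfying* (H1) *and* (H2) *such that $\sup_L\|T^k\|$ grows exponentially in $k$.*

*(b) For $Q_\Delta=\frac13I$, SDC is uniformly convergent, but the same growth occurs for a hierarchy with $\varepsilon=0$.*

*(c) For implicit Euler sweeps, no coarsening and $Z=i\omega$, no bound $\|T^k\|\le Cq^k$ with $q<1$ holds uniformly in $L$ and small $\omega>0$.*

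*Proof.* Let $T(\zeta)$ be obtained by replacing $E$ with a scalar $\zeta$. In all three cases $|R_\Delta|<1$, where $R_\Delta=e_M^T\hat P^{-1}\mathbf 1$ is evaluated on the coarse level. So $T(\zeta)$ has no poles in the closed unit disc. The norm of a block Toeplitz operator is the supremum of the norm of its symbol [4], which gives
$$
\sup_L\|T^k\|=\max_{|\zeta|=1}\|T(\zeta)^k\| .
$$
Here $Q=\frac1{12}\begin{pmatrix}5&-1\\9&3\end{pmatrix}$.

(a) For $0<\omega<1$, take
$$
Z_1=\operatorname{diag}(\omega,12/\omega),\qquad p=r^T=(\sqrt{1-\omega},\sqrt\omega)^T,\qquad Z_0=rZ_1p .
$$
Then (H2) holds, and (H1) holds with a finite $\varepsilon$. Write the two spatial components of the error as $x$ and $\sqrt\omega\,y$. As $\omega\to0$, the symbol $T(-1)$ converges in these coordinates to the map
$$
(x,y)\mapsto\big(-N(x-v),\,K(y-v)\big),\qquad v=(I+N+12Q_\Delta)^{-1}\big((I+N)x+12Qy\big).
$$
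For $x=\alpha(1,1)^T$ and $y=\beta(1,2)^T$, we find $v=\frac1{46}(18\alpha+15\beta,\ 2\alpha+63\beta)^T$. So this subspace is invariant, and the map acts on $(\alpha,\beta)$ by
$$
F=\frac1{92}\begin{pmatrix}-88&126\\8&-1\end{pmatrix}.
$$
Since $\det(I+F)<0$, the matrix $F$ has an eigenvalue below $-1$. Hence $\rho(T(-1))>1$ for every sufficiently small fixed $\omega$.

(b) We have $G(z)=\frac z{3+z}(I-3Q)$, and $I-3Q$ has the eigenvalues $\pm i/\sqrt2$. So SDC is uniformly convergent. Take $Z_0=Z_1=z$ and $p=r=1$. At $\zeta=1$,
$$
T(1)=S\,\Big(I-N+\tfrac z3I\Big)^{-1}\tfrac z3\,(I-3Q).
$$
Since $N^2=N$, this tends to $N(I-3Q)$ as $z\to0$. The limit has the eigenvector $\mathbf 1$ with eigenvalue $-2$.

(c) Let $R=R(i\omega)$ and $\zeta=\bar R/|R|$. The Radau method has order three, so
$$
\mathbf M(\zeta)\phi=(1-|R|)\mathbf 1=O(\omega^4).
$$
On the other hand, $1-|R_\Delta|\ge c\omega^2$. The inverse formula in the proof of Lemma 1 then gives $\|\tilde P(\zeta)^{-1}\|=O(\omega^{-2})$. Therefore
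$$
(I-T(\zeta))\phi=(\hat P^{-1}+S\tilde P^{-1})\mathbf M\phi=O(\omega^2),
$$
while $\phi\to\mathbf 1$. A uniform bound would imply $\|(I-T(\zeta))^{-1}\|\le C/(1-q)$, which is a contradiction. ∎

## 6. Conclusion and Outlook

For parabolic problems, the multigrid description of PFASST in [2] extends to a multigrid convergence theory. The V-cycle contracts uniformly in the number of steps, the mesh size and the number of levels. Every time step size is covered, with a number of smoothing steps whose dependence on $H^2/\Delta t$ is optimal. For two levels, the limiting factor is determined exactly by the Dahlquist equation, and convergence persists for semilinear problems. The following questions remain open.

**Small time steps without pre-smoothing.** Theorem 5(a) rules out a result without a threshold on $\varepsilon$ for general hierarchies, while Remark 2 gives one for spectral coarsening. We have not decided whether (1) converges uniformly in $L$ for every $\mu_0>0$ on the finite difference hierarchy. Nor have we evaluated the constant $C_0$.

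**Other sweeps.** We verified admissibility of a single sweep only for implicit Euler with $M\le5$. For larger $M$, Lemma 2 reduces the question to a check on one matrix. For other choices, such as the LU sweep of [19], Theorem 3 reduces the two-level question to the evaluation of $\rho_*$.

**Non-linear problems on many levels.** Theorem 2 treats two levels. A version whose constants do not depend on the number of levels remains to be proved.
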